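\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{\textbf{Well-posedness of Schramm--Loewner evolutions\\ with position-dependent $\kappa$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove existence and uniqueness in law for the Loewner evolution whose driving function is a martingale with diffusivity $\kappa(\gamma_t)$, where $\gamma_t$ is the current tip of the evolution. The function $\kappa$ is positive and H\"older continuous, with no restriction on its exponent, its size or its oscillation. The resulting process, an SLE in an inhomogeneous medium, has the domain Markov property and satisfies an invariance principle. The proof rests on a Schauder-type estimate for a Kolmogorov equation whose state is a conformal map and whose noise is one-dimensional. It combines the smoothing of finitely many Laurent coefficients with a deterministic area estimate that controls all the other directions.
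\end{abstract}

{\small\textbf{MSC:} Primary: 60J67, 60H10; Secondary: 60H07, 35B45, 30C55.}

\section{Introduction}

Let $\Phi$ be a conformal map from the upper half-plane $\HH$ onto a bounded domain $D$, and let $\kappa$ be a positive function on $\overline D$. We study the system
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t g_t(z)=\dfrac{2}{g_t(z)-W_t}, & g_0(z)=z\in\HH,\\[6pt]
dW_t=\sqrt{\kappa(\gamma_t)}\,dB_t, & W_0=0,\\[2pt]
\gamma_t=\lim_{y\downarrow0}\Phi\bigl(g_t^{-1}(W_t+iy)\bigr),
\end{cases}
\end{equation}
where $B$ is a real Brownian motion. For constant $\kappa$ this is chordal SLE$_\kappa$ in $D$. In general, the curve reads its parameter from the point of the medium where it is growing.

The question is whether \eqref{eq:main} determines a unique law, as it would for an ordinary diffusion by the theorem of Stroock and Varadhan. We show that it does for every positive H\"older continuous $\kappa$. In particular, $\kappa$ may cross the critical values $4$ and $8$.

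\paragraph{Related Results.}
SLE was introduced by Schramm \cite{Sch}, and its trace was constructed in \cite{RS,LSW}. Friz and Shekhar \cite{FS} studied SLE with non-constant $\kappa$ and obtained a trace when $\kappa$ is a deterministic function of time with supremum below $2$. Margarint, Shekhar and Yuan \cite{MSY} extended this to a large class of semimartingale drivers. In these works the driver is given beforehand, so the question of solving an equation for it does not arise. A state-dependent diffusivity does appear in the stochastic Komatu--Loewner evolutions of Chen and Fukushima \cite{CF}. There it is a locally Lipschitz function of finitely many moduli, which solve a closed SDE together with the driver. To our knowledge, well-posedness of \eqref{eq:main} has not been obtained before, even for smooth $\kappa$.

General uniqueness theorems do not cover \eqref{eq:main}. The theory of \cite{SV} is finite-dimensional, and so are the Schauder estimates for degenerate Kolmogorov chains in \cite{CHM,Mar}. Results for the stochastic heat equation with H\"older coefficient, such as \cite{Han}, concern a noise acting in every direction. Here one Brownian motion drives a whole conformal map. For path-dependent equations, Kulik and Scheutzow \cite{KS} require a diffusion coefficient that is H\"older of order above $1/2$ in the uniform norm. We allow any positive exponent, and for a general continuous driver the tip need not even exist at all times.

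\paragraph{Mathematical Outline.}
We compare every solution with the vertical slit algorithm (see \cite{Ken}), in which $\kappa$ is now evaluated at the current tip. The comparison requires a bound, uniform in the mesh, on the second derivative of the value function of this scheme with respect to the driver. As in \cite{CHM,Mar}, we expand around a proxy with frozen coefficient and absorb the error after a rescaling. The scales are summed as in Wang's proof of the Schauder estimates \cite{Wang}.

Two difficulties are specific to our problem. First, the state is infinite-dimensional, and we only have smoothing estimates for finitely many Laurent coefficients at infinity. (See \cite{BB} for the algebraic structure of these coefficients.) We show that two small pieces of hull whose first $m$ coefficients agree give almost the same value. Far from the pieces, their maps agree to order $m$. Near them, the evolution cannot spend much time, because time is half-plane capacity. Taking $m$ large compensates for a small H\"older exponent.

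Second, in the uniformizing coordinates the coefficient has no modulus of continuity that is uniform in time. We use instead an area estimate, valid for every driver, which shows that at each scale the coefficient is regular at most times. It is obtained by following the forward flow of all points, in the spirit of the grid arguments in \cite{MSY,Yuan}. In particular, we never use continuity of the trace.

\paragraph{Organization of the paper.}
Section 2 contains the setting and the results. In Section 3 we deduce uniqueness from two estimates, which are proved in Sections 4 and 5. Existence and the invariance principle are established in Section 6, and Section 7 treats the half-plane and additional drifts. Three deterministic lemmas are proved in the Appendix.

\section{Setting and Main Results}

\subsection{Loewner Chains and Their Tips}

A \emph{driver} is a function $w\colon[0,\infty)\to\R$ with $w_0=0$ that is either continuous or an \emph{$h$-step driver}, meaning constant on each interval $[kh,(k+1)h)$. Let $g_t$ be its Loewner flow and put $Z_t=g_t-w_t$. The inverse $f_t=f^w_t=Z_t^{-1}$ is a univalent map from $\HH$ into $\HH$. It is given by the reverse equation (see \cite[Chapter 4]{Law})
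\[
f_t(z)=Y_t,\qquad Y_s=z+w_t-\int_0^s\frac{2\,du}{Y_u-w_{t-u}}.
\]
We use the following standard consequences, where $N=\sqrt t+\sup_{s\le t}|w_s|$.
\begin{description}
\item[(L1)] $f^w_{t+s}=f^w_t\circ f^{w'}_s$, where $w'=w_{t+\cdot}-w_t$.
\item[(L2)] $\im z\le\im f_t(z)\le\sqrt{(\im z)^2+4t}$.
\item[(L3)] $f_t$ extends holomorphically to $\{|z|>6N\}$, and $|f_t(z)-z|\le CN$ on $\HH\cup\{|z|>6N\}$.
\item[(L4)] If $w^n\to w$ locally uniformly, $w$ is continuous and $t_n\to t$, then $f^{w^n}_{t_n}\to f^w_t$ pointwise on $\HH$.
\end{description}
For (L3), note that $Y$ has speed at most $1/N$ while $|Y|\ge3N$. Property (L4) follows from (L2) and Gr\"onwall's lemma.

We write $|E|$ for the area of $E$, and $B_y$ for the open disc of centre $iy$ and radius $y/2$.

\begin{lemma}[Area Estimate]\label{lem:area}
Assume either that $w$ is continuous, $\nu$ is Lebesgue measure and $y>0$, or that $w$ is an $h$-step driver, $\nu=h\sum_{k\ge0}\delta_{kh}$ and $y\ge\sqrt h$. There is a universal $C$ such that, for every univalent $\Phi$ on $\HH$ and every open $E\subset\HH$,
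\[
\int_{[0,\infty)}|(\Phi\circ f_t)'(iy)|^2\,\mathbf 1_{\{f_t(B_y)\subset E\}}\,\nu(dt)\le C|\Phi(E)|.
\]
\end{lemma}

Now let $\Phi$ map $\HH$ into a bounded domain $D$. For continuous $w$, the \emph{tip} is
\[
\gamma_t(w)=\lim_{y\downarrow0}\Phi(f_t(iy))\in\overline D.
\]
When the limit does not exist, we let $\gamma_t(w)$ be a fixed point of $D$. This defines a progressively measurable functional. For an $h$-step driver we put
\[
\gamma^h_t(w)=\Phi\bigl(f_{kh}(2i\sqrt h)\bigr),\qquad kh\le t<(k+1)h.
\]
This is the endpoint of the slit grown during the current step.

\begin{lemma}[Control on the Tip]\label{lem:tip}
For every continuous driver $w$, the limit defining $\gamma_t(w)$ exists for almost every $t$. If $w^h$ are $h$-step drivers converging locally uniformly to $w$ as $h\to0$, then $\gamma^h(w^h)\to\gamma(w)$ in $L^2(0,T)$ for every $T>0$.
\end{lemma}

\subsection{Slit Maps and Their Jets}

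Fix $h>0$ and put $\eta=\sqrt h$. For $\xi\in\R^k$ we write $\xi_{\le l}=(\xi_1,\dots,\xi_l)$, and $(\xi,\xi')$ denotes concatenation. Let $w^\xi$ be the $h$-step driver with jumps $\xi_l$ at the times $lh$, $1\le l\le k$. Its map at time $kh$ is
\[
F_\xi=\phi_{\xi_1}\circ\dots\circ\phi_{\xi_k},\qquad \phi_x(z)=\sqrt{(z+x)^2-4h},
\]
and $F_\emptyset$ is the identity. We set
\[
N(\xi)=\sqrt{kh}+\max_{l\le k}|\xi_1+\dots+\xi_l|.
\]

\begin{lemma}[Occupation Estimate]\label{lem:occ}
Let $\xi$ be any sequence and $z_l=F_{\xi_{\le l}}(2i\eta)$. There is a universal $C$ such that, for $0<y\le R$,
\[
h\,\#\{l\ge0:\ |z_l|\le R,\ \im z_l\le y\}\le CRy.
\]
\end{lemma}

Near infinity, $F_\xi(z)=z+\sum_{j\ge1}c_j(\xi)z^{1-j}$. Each $c_j$ is a real polynomial in $(\xi,h)$, homogeneous of degree $j$ when $\xi$ has weight $1$ and $h$ has weight $2$. We have
\begin{equation}\label{eq:coef}
c_1(\xi)=\xi_1+\dots+\xi_k,\qquad c_2(\xi)=-2kh,\qquad |c_j(\xi)|\le(CN(\xi))^j,
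\end{equation}
the last bound by (L3) and Cauchy's estimates. For an integer $m\ge4$ we define the \emph{jet}
\[
J(\xi)=(c_1,c_3,c_4,\dots,c_m)(\xi)\in\R^{m-1}.
\]
Composing Laurent series gives universal polynomials $P_j$ such that
\begin{equation}\label{eq:group}
c_j(\xi,\xi')=c_j(\xi)+c_j(\xi')+P_j\bigl((c_i(\xi))_{i<j},(c_i(\xi'))_{i<j}\bigr).
\end{equation}
Thus, for fixed lengths, $J(\xi,\xi')$ is a polynomial function of $J(\xi)$ and $J(\xi')$. In each of the two arguments this function is triangular with unit diagonal. It therefore has Jacobian determinant $1$ and a polynomial inverse.

\subsection{Assumptions and Main Results}

We say that assumption (\textbf{A}) holds when the following conditions are satisfied.
\begin{description}
\item[(D)] $D$ is a bounded domain and $\Phi\colon\HH\to D$ is univalent, not necessarily onto.
\item[(E)] $0<\kappa_-\le\kappa\le\kappa_+<\infty$ on $\overline D$.
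\item[(R)] For some $\theta\in(0,1]$, $|\kappa(z)-\kappa(z')|\le[\kappa]\,|z-z'|^\theta$ on $\overline D$.
\end{description}

Let $\Omega$ be the space of continuous drivers, with canonical process $W$ and canonical filtration $(\cF_t)$.

\begin{definition}
A probability on $\Omega$ solves the martingale problem $\mathrm{MP}(\Phi)$ if, under it, $W$ is a martingale with $\langle W\rangle_t=\int_0^t\kappa(\gamma_s(W))\,ds$.
\end{definition}

The solutions of $\mathrm{MP}(\Phi)$ are exactly the laws of the weak solutions of \eqref{eq:main}.

\begin{theorem}[Well-posedness]\label{thm:main}
Under (\textbf{A}), $\mathrm{MP}(\Phi)$ has a unique solution $\PP_\Phi$. Moreover, under $\PP_\Phi$:
\begin{itemize}
\item[(i)] for $\lambda>0$, the process $(\lambda^{-1}W_{\lambda^2t})_{t\ge0}$ has law $\PP_{\Phi(\lambda\,\cdot)}$;
\item[(ii)] for a finite stopping time $\tau$, the conditional law of $W_{\tau+\cdot}-W_\tau$ given $\cF_\tau$ is $\PP_{\Phi\circ f_\tau}$.
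\end{itemize}
\end{theorem}

By (i), the evolution depends, up to a linear time change, only on the domain, its two marked prime ends and $\kappa$. Property (ii) is the domain Markov property. The law is also conformally covariant, since $\mathrm{MP}(\Phi)$ only involves the function $\kappa\circ\Phi$.

For a finite sequence $\xi$, we denote the value of $\kappa$ at its tip by
\[
a(\xi)=\kappa\bigl(\Phi\circ F_\xi(2i\eta)\bigr).
\]

\begin{theorem}[Invariance Principle]\label{thm:inv}
Assume (\textbf{A}). For each $h>0$, let $\xi=\xi^h$ be an infinite random sequence such that, for all $k\ge0$,
\[
\E[\xi_{k+1}\mid\xi_{\le k}]=0,\qquad \E[\xi_{k+1}^2\mid\xi_{\le k}]=h\,a(\xi_{\le k}),\qquad \E\,\xi_{k+1}^4\le C'h^2,
\]
with $C'$ independent of $h$ and $k$. Then $w^\xi$ converges in law to $\PP_\Phi$ as $h\to0$, in the topology of locally uniform convergence.
\end{theorem}

For instance, one may take $\xi_{k+1}=\pm\sqrt{h\,a(\xi_{\le k})}$ with independent fair signs.

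\begin{remark}[About the Scope]
If $\kappa$ does not take the value $8$, then its range is a compact subset of $(0,8)$ or of $(8,\infty)$. The trace theorem of \cite{MSY} then shows that the chain is generated by a continuous curve in $\overline\HH$. We do not use this fact, and we make no claim about the trace in the remaining case. We also leave open pathwise uniqueness, and uniqueness in law for merely continuous $\kappa$.
\end{remark}

Since $\kappa$ is bounded, we may decrease $\theta$. From now on we fix
\begin{equation}\label{eq:param}
\theta\le\tfrac16,\qquad \delta=\tfrac\theta2,\qquad m=1+\lceil3/\theta\rceil.
\end{equation}
Constants $C,c>0$ may change from line to line. They depend only on $\theta$, $\kappa_\pm$ and $[\kappa]$, and never on $h$ or $\Phi$.

\section{Proof through Perturbative Approach}

\subsection{Frozen Scheme}

Our proxy is the slit scheme with independent Gaussian increments of constant variance. It regularizes functions of the jet in the following sense. The proof is given in Section 4.

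\begin{prop}[Smoothing for the Proxy]\label{prop:proxy}
There are constants $k_0,q_0,C$ with the following property. Let $k\ge k_0$, $r=\sqrt{kh}$ and $a\in[\kappa_-,\kappa_+]$, and let $\chi$ consist of $k-1$ independent $\mathcal N(0,ah)$ variables. Let $V$ be a bounded Borel function on $\R^{m-1}$ such that
\[
\|V(J(x,\chi))\|_{L^2}\le b\,(1+|x|/r)^3\qquad\text{for all }x\in\R.
\]
Then there is a polynomial $p(x)=p_0+p_1x+p_2x^2$ such that $|p_2|\le Cb\,r^{-2}$ and
\[
|\E V(J(x,\chi))-p(x)|\le Cb\,(|x|/r)^3(1+|x|/r)^{q_0}\qquad\text{for all }x\in\R.
\]
\end{prop}

\subsection{Expansion of the Value Function}

Let $h=1/M$ with $M$ a positive integer. A \emph{test functional} is a $1$-Lipschitz map $\Psi\colon L^1(0,1)\to[-1,1]$. We fix one, and write $\Psi(\xi)$ for $\Psi(w^\xi)$. With $\zeta$ a standard Gaussian variable, we define $U$ on sequences of length at most $M$ by the backward Kolmogorov equation
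\begin{equation}\label{eq:kolm}
\begin{cases}
U(\xi)=\E\,U\bigl(\xi,\sqrt{h\,a(\xi)}\,\zeta\bigr), & \xi\in\R^n,\ 0\le n<M,\\
U(\xi)=\Psi(\xi), & \xi\in\R^M.
\end{cases}
\end{equation}
The function $U$ is continuous and $|U|\le1$.

Our small parameter is
\[
\eps=\eps(\Phi)=\bigl|\Phi(\{0<\im z<3\})\bigr|^{1/2}>0.
\]
Let $\cR=\{2^j\eta:\ j\ge0,\ 2^j\eta\le1\}$ be the set of scales. For $r\in\cR$ and $\xi$ of length at most $M$, we put
\[
d(\xi,r)=\frac r\eps\,|(\Phi\circ F_\xi)'(ir)|,\qquad \omega(\xi,r)=\sum_{r'\in\cR,\ r'\le r}d(\xi,r')^\theta,
\]
and we introduce the weights
\[
\Xi(\xi)=1+\sum_{r\in\cR}r^{-\delta}d(\xi,r)^\theta,\qquad
\Theta(\xi)=\sum_{r\in\cR}\frac\eta r\bigl(r+r^{-\delta}\omega(\xi,r)\bigr).
\]
Exchanging the order of summation shows that
\begin{equation}\label{eq:ThetaXi}
\Theta(\xi)\le\sum_{r\in\cR}\bigl(r+r^{-\delta}\omega(\xi,r)\bigr)\le C\,\Xi(\xi).
\end{equation}
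We have no pointwise bound on the weights that is uniform in $h$, but their time averages are controlled along every path.

\begin{lemma}[Controls on the Weights]\label{lem:weights}
For every $\xi\in\R^M$,
\begin{equation}\label{eq:w1}
h\sum_{n=0}^M\Xi(\xi_{\le n})^2\le C,\qquad h\sum_{n=0}^M\Theta(\xi_{\le n})\le C\eta^\delta.
\end{equation}
Moreover, let $0\le n\le M$ and $N>0$, and put $z_l=F_{(\xi_{n+1},\dots,\xi_{n+l})}(2i\eta)$ and $\rho_l=N+|z_l|$. Then
\begin{equation}\label{eq:w2}
h\sum_{l=0}^{M-n}\Xi(\xi_{\le n+l})\Bigl(\frac N{\rho_l}\Bigr)^3\Bigl(\frac{\rho_l}{\im z_l}\Bigr)^{1/2}\le CN^{2-\delta}.
\end{equation}
\end{lemma}

The next statement is our Schauder-type estimate. It is proved, together with Lemma \ref{lem:weights}, in Section 5.

\begin{prop}[A Priori Estimates]\label{prop:apriori}
There are constants $\eps_0,q,C>0$ such that the following holds when $\eps(\Phi)\le\eps_0$. For every $\xi\in\R^n$ with $n<M$, there is a polynomial $p(x)=p_0+p_1x+p_2x^2$ such that $|p_2|\le C\,\Xi(\xi)$ and
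\[
|U(\xi,x)-p(x)|\le Ch\,\Theta(\xi)(1+|x|/\eta)^q\qquad\text{for all }x\in\R.
\]
\end{prop}

\subsection{Conclusion of Proof}

We now prove all of Theorem \ref{thm:main} except existence, which is left to Section 6.

\subsubsection{Uniqueness for Small Area}

Assume $\eps(\Phi)\le\eps_0$, and let $\PP$ solve $\mathrm{MP}(\Phi)$. Put $\xi_n=W_{nh}-W_{(n-1)h}$, $W^h=w^\xi$ and $\gamma^h=\gamma^h(W^h)$. Given $\cF_{nh}$, the variable $\xi_{n+1}$ is centred and has second moment
\[
\E\Bigl[\int_{nh}^{(n+1)h}\kappa(\gamma_t)\,dt\Bigm|\cF_{nh}\Bigr].
\]
By the Burkholder--Davis--Gundy inequality, its conditional absolute moment of order $q$ is at most $C\eta^q$.

We integrate the expansion of Proposition \ref{prop:apriori} at $\xi_{\le n}$ against this conditional law and against $\mathcal N(0,h\,a(\xi_{\le n}))$. The affine part gives the same contribution in both cases. By \eqref{eq:kolm},
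\begin{multline*}
\bigl|\E[U(\xi_{\le n+1})\mid\cF_{nh}]-U(\xi_{\le n})\bigr|\\
\le C\,\Xi(\xi_{\le n})\,\E\Bigl[\int_{nh}^{(n+1)h}|\kappa(\gamma_t)-\kappa(\gamma^h_t)|\,dt\Bigm|\cF_{nh}\Bigr]+Ch\,\Theta(\xi_{\le n}).
\end{multline*}
We take expectations, sum over $n$, and use the Cauchy--Schwarz inequality with \eqref{eq:w1}. This gives
\[
|\E\Psi(W^h)-U(\emptyset)|\le C\,\E\|\kappa(\gamma)-\kappa(\gamma^h)\|_{L^2(0,1)}+C\eta^\delta.
\]
The right-hand side tends to $0$ as $M\to\infty$, by Lemma \ref{lem:tip} and bounded convergence. Hence $\E\Psi(W)=\lim_{M\to\infty}U(\emptyset)$, and this limit does not depend on $\PP$. Test functionals determine probability measures on $L^1(0,1)$, and $C[0,1]$ injects continuously into $L^1(0,1)$. Therefore all solutions coincide on $\cF_1$.

\subsubsection{Scaling and General Time}

The driver $\lambda^{-1}w_{\lambda^2\cdot}$ has the maps $\lambda^{-1}f_{\lambda^2t}(\lambda\,\cdot)$. So this rescaling sends solutions of $\mathrm{MP}(\Phi)$ to solutions of $\mathrm{MP}(\Phi(\lambda\,\cdot))$. Since $|D|<\infty$, we have $\eps(\Phi(\lambda\,\cdot))\to0$ as $\lambda\to0$. Let $T(\Phi)=4^{-j}$, where $j\ge0$ is the least integer with $\eps(\Phi(2^{-j}\,\cdot))\le\eps_0$. Then $T$ is a positive Borel function of $\Phi$, and all solutions of $\mathrm{MP}(\Phi)$ coincide on $\cF_{T(\Phi)}$.

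Next, let $\tau$ be a stopping time. By (L1) and \cite[Theorem 1.2.10]{SV}, under any solution and almost surely on $\{\tau<\infty\}$, the regular conditional law of $W_{\tau+\cdot}-W_\tau$ given $\cF_\tau$ solves $\mathrm{MP}(\Phi\circ f_\tau)$.

The lengths $T(\Phi\circ f_t)$ need not be bounded below, so we iterate over the countable ordinals. Put $\tau_0=0$ and
\[
\tau_{\beta+1}=\tau_\beta+T(\Phi\circ f_{\tau_\beta}),
\]
with $\tau_{\beta+1}=\infty$ if $\tau_\beta=\infty$, and take suprema at limit ordinals. These are stopping times, and $\cF_{\tau_\beta}$ is generated by $W_{\cdot\wedge\tau_\beta}$ \cite[Lemma 1.3.3]{SV}.

Let $\PP$ and $\PP'$ be two solutions. By induction, $W_{\cdot\wedge\tau_\beta}$ has the same law under both. The successor step follows from the two facts above, and the limit step from continuity of the paths. The number $\int e^{-\tau_\beta}\,d(\PP+\PP')$ is non-increasing in $\beta$, and it decreases strictly at each step as long as it is positive. This cannot happen uncountably many times. So for some countable $\beta$ we have $\tau_\beta=\infty$ almost surely under both measures, and $\PP=\PP'$.

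Properties (i) and (ii) follow from uniqueness and the scaling and conditioning statements above. \qed

\section{Estimates for the Proxy}

In this section we prove Proposition \ref{prop:proxy}. By homogeneity of the $c_j$ we may assume $r=1$, that is, $h=1/k$. Write $\chi=\sqrt{ah}\,\zeta$, where $\zeta$ is now a standard Gaussian vector. With $\nabla$ the gradient in $\zeta$, we put
\[
G=J(\chi),\qquad \Sigma_{ij}=\nabla G_i\cdot\nabla G_j,\qquad \Delta=\det\Sigma.
\]
We use two facts about a non-zero polynomial $Q$ of degree at most $\mu$ in any number of independent standard Gaussian variables. The first is hypercontractivity: $\|Q\|_{L^p}\le C_{\mu,p}\|Q\|_{L^2}$ for $p<\infty$ (see \cite{Nua}). The second is the Carbery--Wright inequality \cite{CW}:
\begin{equation}\label{eq:CW}
\PP(|Q|\le s\|Q\|_{L^2})\le C_\mu\,s^{1/\mu},\qquad s>0.
\end{equation}

\subsection{Non-Degeneracy of the Jet}

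\begin{lemma}\label{lem:det}
There is a constant $k_0$ such that $\E\Delta^{-24}\le C$ for all $k\ge k_0$.
\end{lemma}

\begin{proof}
\emph{One block.} Consider first $n$ increments $\xi=\sqrt{ah}\,\zeta$ with $nh=1$, and let $\Delta_n$ be the corresponding determinant. Put $S_p=\xi_{p+1}+\dots+\xi_n$. To first order in $h$,
\[
F_\xi(z)=z+S_0-2h\sum_{p=0}^{n-1}\frac1{z+S_p}+O(h^2).
\]
By homogeneity, for $j\ge3$ the polynomial $c_j$ therefore has degree $j-2$ in $\xi$, with leading part
\[
c_j^*=-2h\sum_{p=0}^{n-1}(-S_p)^{j-2}.
\]
So $\Delta_n$ has degree at most $\mu=2\sum_{j=3}^m(j-3)$ in $\zeta$. Its homogeneous part $\Delta_n^*$ of degree $\mu$ is the Gram determinant of $\nabla c_1,\nabla c_3^*,\dots,\nabla c_m^*$.

At the unit vector $\zeta=v:=n^{-1/2}(1,\dots,1)$ we have $S_p=\sqrt a\,(1-ph)$, and so
\[
\partial_lc_1=\sqrt{ah},\qquad \partial_lc_j^*=2(-1)^{j-1}\sqrt h\,a^{(j-2)/2}\bigl(1-(1-lh)^{j-2}+O(h)\bigr).
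\]
The functions $1$ and $1-(1-s)^{j-2}$, $3\le j\le m$, are linearly independent in $L^2(0,1)$. Convergence of Riemann sums gives $\Delta_n^*(v)\ge c$ for all large $n$, uniformly in $a$.

The polynomial $\lambda\mapsto\E\Delta_n(\zeta+\lambda v)$ has degree at most $\mu$, and its coefficient of $\lambda^\mu$ is $\Delta_n^*(v)$. By the Cameron--Martin formula, it is bounded on $[0,1]$ by $e^{1/2}\|\Delta_n\|_{L^2}$. Hence $\|\Delta_n\|_{L^2}\ge c$, and \eqref{eq:CW} yields
\begin{equation}\label{eq:block}
\PP(\Delta_n\le s)\le Cs^{1/\mu}.
\end{equation}

\emph{Many blocks.} Return to $h=1/k$. Split $\chi$ into $L=25\mu$ consecutive blocks of length $\lfloor(k-1)/L\rfloor$ and a remainder. Let $\Sigma^{(i)}$ be the Gram matrix of the gradients of the jet of block $i$. These matrices are independent. For large $k$ each block has duration between $1/(2L)$ and $1/L$, so by homogeneity $\det\Sigma^{(i)}$ satisfies \eqref{eq:block}.

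By \eqref{eq:group} and the chain rule, $\Sigma\ge A_i\Sigma^{(i)}A_i^{\top}$ as quadratic forms, for random matrices $A_i$ with $\det A_i=1$. Thus $\Delta\ge\max_i\det\Sigma^{(i)}$. By independence $\PP(\Delta\le s)\le Cs^{25}$, which proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:proxy}}

We use Malliavin's integration by parts \cite{Nua} in finite dimension. Call a polynomial in $\zeta$ \emph{tame} if its degree and its $L^2$ norm are bounded independently of $k$ and $a$. The $G_i$ are tame by \eqref{eq:coef} and Doob's inequality. Tameness is preserved by products, thanks to hypercontractivity. It is preserved by $\cL=\sum_l(\zeta_l\partial_l-\partial_l^2)$, which multiplies the $j$-th chaos by $j$. It is therefore also preserved by
\[
(Q,Q')\mapsto\nabla Q\cdot\nabla Q'=\tfrac12\bigl(Q\cL Q'+Q'\cL Q-\cL(QQ')\bigr).
\]

Let $\Sigma^*$ be the adjugate of $\Sigma$. For $\varphi\in C_c^\infty(\R^{m-1})$,
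\[
\Delta\,(\partial_i\varphi)(G)=\sum_j\Sigma^*_{ij}\,\nabla G_j\cdot\nabla(\varphi(G)).
\]
Multiply by $Q(\Delta+s)^{-l-1}$, where $Q$ is tame, $s>0$ and $0\le l\le4$. Then apply the Gaussian identity
\[
\E[R\,\nabla G_j\cdot\nabla(\varphi(G))]=\E[\varphi(G)(R\,\cL G_j-\nabla R\cdot\nabla G_j)].
\]
Lemma \ref{lem:det} allows us to let $s\to0$ by dominated convergence. We obtain
\begin{equation}\label{eq:ibp}
\E[(\partial_i\varphi)(G)\,Q\Delta^{-l}]=\E[\varphi(G)\,Q'\Delta^{-l-2}],
\end{equation}
where $Q'$ is tame and does not depend on $\varphi$. By the same lemma, $\|Q'\Delta^{-l-2}\|_{L^2}\le C$.

By \eqref{eq:group}, $J(x,\chi)=\Lambda_x(G)$, where $\Lambda_x(g)$ is polynomial in $(x,g)$ with bounded coefficients, and is triangular in $g$ with unit diagonal. Suppose first that $V\in C_c^\infty$, and put $V_x=V\circ\Lambda_x\in C_c^\infty$. Then
\[
\partial_xV_x(g)=D_gV_x(g)\,(D_g\Lambda_x(g))^{-1}\partial_x\Lambda_x(g),
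\]
and $(D_g\Lambda_x)^{-1}$ is again polynomial. So, for $i\le3$, $\partial_x^iV_x$ is a combination of $g$-derivatives of $V_x$ of order at most $i$, with coefficients polynomial in $(x,g)$. Applying \eqref{eq:ibp} at most three times gives
\[
\partial_x^i\,\E V_x(G)=\E[V_x(G)H_i(x)],\qquad 0\le i\le3.
\]
Here $H_i(x)$ is a polynomial in $x$ of bounded degree, whose coefficients are bounded in $L^2$ and do not depend on $V$. Taylor's formula now reads
\[
\E V_x(G)=\sum_{i=0}^2\frac{x^i}{i!}\,\E[V_0(G)H_i(0)]+\int_0^x\frac{(x-s)^2}2\,\E[V_s(G)H_3(s)]\,ds.
\]
For fixed $x$, both sides are integrals of $V$ against finite signed measures. The identity therefore holds for all bounded Borel $V$. We take for $p$ the sum on the right, and conclude by the Cauchy--Schwarz inequality. \qed

\section{A Priori Estimates}

\subsection{Proof of Lemma \ref{lem:weights}}

For $r\le1$ and $n\le M$, property (L2) gives $F_{\xi_{\le n}}(B_r)\subset\{0<\im z<3\}$. The mean value inequality on $B_r$ and Lemma \ref{lem:area} then give, respectively,
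\[
d(\xi_{\le n},r)\le C,\qquad h\sum_{n=0}^Md(\xi_{\le n},r)^2\le Cr^2.
\]
Let $I\subset\{0,\dots,M\}$ be non-empty and put $R^2=h\,\#I\le2$. By H\"older's inequality,
\begin{equation}\label{eq:dI}
h\sum_{n\in I}d(\xi_{\le n},r)^\theta\le CR^2\min\{1,(r/R)^\theta\}.
\end{equation}
We multiply by $r^{-\delta}$ and sum over $r\in\cR$. Since $0<\delta<\theta$, this yields
\begin{equation}\label{eq:XiI}
h\sum_{n\in I}\Xi(\xi_{\le n})\le C(h\,\#I)^{1-\delta/2}.
\end{equation}
For $I=\{n:\Xi(\xi_{\le n})>\lambda\}$ we get $h\,\#I\le C\lambda^{-2/\delta}$, which implies the first bound in \eqref{eq:w1}. For $I=\{0,\dots,M\}$, \eqref{eq:dI} gives $h\sum_n\omega(\xi_{\le n},r)\le Cr^\theta$. Hence
\[
h\sum_n\Theta(\xi_{\le n})\le C\eta\sum_{r\in\cR}r^{\delta-1}\le C\eta^\delta.
\]

To prove \eqref{eq:w2}, we group the indices $l$ according to the integers $p,s\ge0$ such that
\[
R/2\le\rho_l<R:=2^{p+1}N,\qquad 2^{-s-1}R<\im z_l\le2^{-s}R.
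\]
By Lemma \ref{lem:occ}, such a group $I$ satisfies $h\,\#I\le C2^{-s}4^pN^2$. By \eqref{eq:XiI}, it contributes at most
\[
C\,2^{-3p}\,2^{s/2}\,(2^{-s}4^pN^2)^{1-\delta/2}.
\]
The sum of these terms over $p$ and $s$ is at most $CN^{2-\delta}$. \qed

\subsection{Proof of Proposition \ref{prop:apriori}}

For $\xi$ of length less than $M$, the role of the second derivative is played by
\begin{align}
\Gamma(\xi)&=\frac1h\sup_{a\in[\kappa_-,\kappa_+]}\bigl|\partial_a\E\,U(\xi,\sqrt{ah}\,\zeta)\bigr|\notag\\
&=\sup_{a\in[\kappa_-,\kappa_+]}\frac{\bigl|\E[(\zeta^2-1)\,U(\xi,\sqrt{ah}\,\zeta)]\bigr|}{2ah}.\label{eq:Gamma}
\end{align}
Let $K=\sup_\xi\Gamma(\xi)/\Xi(\xi)$. It is finite, because $|U|\le1$ and $\Xi\ge1$. We will prove the proposition with $C$ replaced by $C(1+K\eps^\theta)$, and then bound $K$.

We need two preliminary inequalities. Let $\xi\in\R^n$, and let $\chi$ be a random sequence of length $L\le M-n$. Suppose that, given $\chi_{\le l}$, the variable $\chi_{l+1}$ has law $\mathcal N(0,h\alpha_l)$ with $\alpha_l\in[\kappa_-,\kappa_+]$. Telescoping and \eqref{eq:kolm} give the Duhamel-type bound
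\begin{equation}\label{eq:duhamel}
|\E U(\xi,\chi)-U(\xi)|\le Kh\,\E\sum_{l=0}^{L-1}|\alpha_l-a(\xi,\chi_{\le l})|\;\Xi(\xi,\chi_{\le l}).
\end{equation}

From now on we fix the past $\xi^0\in\R^n$, with $n<M$. We write
\[
\Phi_0=\Phi\circ F_{\xi^0},\qquad a_0=a(\xi^0),\qquad d(r)=d(\xi^0,r),\qquad \omega(r)=\omega(\xi^0,r).
\]
Koebe's distortion theorem, transported to $\HH$, gives
\[
|\Phi_0'(z)|\le|\Phi_0'(ir)|\,\frac{|z+ir|^4}{r(\im z)^3}.
\]
Consequently, if $r\le\rho$, $|z|,|z'|\le C\rho$ and $\im z,\im z'\ge y$, then
\begin{equation}\label{eq:koebe}
|\Phi_0(z)-\Phi_0(z')|\le C\eps\,d(r)\,\frac{\rho^4}{r^2y^3}\,|z-z'|.
\end{equation}
The distortion theorem also gives $d(2r)\le Cd(r)$.

Let $j_*$ be the largest integer with $4^{j_*}\le M-n$. For $0\le j\le j_*$ we put $k_j=4^j$ and $r_j=2^j\eta\in\cR$, and we define
\[
u_j(\xi)=U(\xi^0,\xi)\quad(\xi\in\R^{k_j}),\qquad b_j=r_j^3+K\eps^\theta r_j^{2-\delta}\omega(r_j).
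\]
Note that $b_{j+1}\le Cb_j$. In the next three paragraphs $j$ is fixed, and we write $k=k_j$ and $r=r_j$.

\paragraph{Control for equal jets.}
We claim that if $\xi,\tilde\xi\in\R^k$ satisfy $J(\xi)=J(\tilde\xi)$, then
\begin{equation}\label{eq:fibre}
|u_j(\xi)-u_j(\tilde\xi)|\le C_1b_j(N/r)^3,\qquad N=\max\{N(\xi),N(\tilde\xi)\}\ge r.
\end{equation}
The coefficients $c_1,\dots,c_m$ of $F_\xi$ and $F_{\tilde\xi}$ agree, so $F_\xi-F_{\tilde\xi}=O(z^{-m})$ at infinity. By (L3) and the Schwarz lemma,
\[
|F_\xi(z)-F_{\tilde\xi}(z)|\le CN(N/\rho)^m,\qquad z\in\HH,\quad \rho=N+|z|.
\]
By (L2) and (L3), we may apply \eqref{eq:koebe} to the two image points with $y=\im z$. This gives
\[
|\Phi_0\circ F_\xi(z)-\Phi_0\circ F_{\tilde\xi}(z)|\le C\eps\,d(r)\Bigl(\frac Nr\Bigr)^2\Bigl(\frac\rho{\im z}\Bigr)^3\Bigl(\frac N\rho\Bigr)^{m-1}.
\]
Let $\chi$ continue $(\xi^0,\xi)$ up to total length $M$ according to the scheme \eqref{eq:kolm}, so that $\alpha_l=a(\xi^0,\xi,\chi_{\le l})$. We take $z=z_l:=F_{\chi_{\le l}}(2i\eta)$ above. By (\textbf{R}) and \eqref{eq:param},
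\[
|\alpha_l-a(\xi^0,\tilde\xi,\chi_{\le l})|\le C\eps^\theta d(r)^\theta\Bigl(\frac Nr\Bigr)^{2\theta}\Bigl(\frac{\rho_l}{\im z_l}\Bigr)^{1/2}\Bigl(\frac N{\rho_l}\Bigr)^3.
\]
Now we append the \emph{same} sequence $\chi$ to $(\xi^0,\tilde\xi)$. By \eqref{eq:duhamel} and \eqref{eq:w2},
\[
|\E\Psi(\xi^0,\tilde\xi,\chi)-u_j(\tilde\xi)|\le CK\eps^\theta d(r)^\theta(N/r)^{2\theta}N^{2-\delta}\le Cb_j(N/r)^3.
\]
On the other hand, $u_j(\xi)=\E\Psi(\xi^0,\xi,\chi)$. Since $c_1(\xi)=c_1(\tilde\xi)$, the drivers of $(\xi^0,\xi,\chi)$ and $(\xi^0,\tilde\xi,\chi)$ differ only on an interval of length $r^2$, and there by at most $2N$. The two values of $\Psi$ thus differ by at most $2Nr^2\le2b_j(N/r)^3$. This proves \eqref{eq:fibre}.

\paragraph{Control on the freezing error.}
Let $j<j_*$, and let $\chi$ consist of $3k$ independent $\mathcal N(0,a_0h)$ variables. We claim that
\begin{equation}\label{eq:freeze}
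|u_j(\xi)-\E u_{j+1}(\xi,\chi)|\le Cb_j(N(\xi)/r)^3,\qquad \xi\in\R^k.
\end{equation}
Put $N=N(\xi,\chi)$ and $z_l=F_{(\xi,\chi)_{\le l}}(2i\eta)$ for $k\le l<4k$. Then $|z_l|\le CN$ by (L3), and $\im z_l\le4r$ by (L2). Hence \eqref{eq:koebe} gives
\[
|\Phi_0(z_l)-\Phi_0(ir)|\le C\eps\,d(r)\Bigl(\frac Nr\Bigr)^2\Bigl(\frac N{\im z_l}\Bigr)^3.
\]
Applying \eqref{eq:koebe} on dyadic pieces of the imaginary axis, we also have
\[
|\Phi_0(ir)-\Phi_0(2i\eta)|\le C\eps\sum_{r'\in\cR,\ r'\le r}d(r').
\]
Since $a_0=\kappa(\Phi_0(2i\eta))$, it follows that
\[
|\kappa(\Phi_0(z_l))-a_0|\le C\eps^\theta\omega(r)\Bigl(\frac Nr\Bigr)^{2\theta}\Bigl(\frac N{\im z_l}\Bigr)^{1/2}.
\]
We insert this in \eqref{eq:duhamel}. We then apply \eqref{eq:w2} to the sequence $(\xi^0,\xi,\chi)$ completed by zeros, noting that $N\le\rho_l\le CN$. This bounds the left-hand side of \eqref{eq:freeze} by
\[
CK\eps^\theta\omega(r)\,r^{2-\delta}\,\E(N/r)^3.
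\]
Doob's inequality gives $\E N^3\le CN(\xi)^3$, and \eqref{eq:freeze} follows.

\paragraph{Projection on the jets.}
We construct bounded Borel functions $\bar u_j$ on $\R^{m-1}$, with $\bar u_{j_*}$ constant, such that
\begin{equation}\label{eq:proj}
|u_j(\xi)-\bar u_j(J(\xi))|\le Cb_j(N(\xi)/r)^3,\qquad \xi\in\R^k.
\end{equation}
For $j<j_*$, with $C_1$ as in \eqref{eq:fibre} and $\inf\emptyset=+\infty$, we set
\[
\bar u_j(g)=1\wedge\inf\bigl\{u_j(\xi)+C_1b_j(N(\xi)/r)^3:\ \xi\in\R^k,\ J(\xi)=g\bigr\}.
\]
The function under the infimum is continuous and tends to $+\infty$ with $|\xi|$. So $\bar u_j$ is lower semicontinuous, with values in $[-1,1]$. The upper bound on $\bar u_j(J(\xi))$ in \eqref{eq:proj} is immediate, and the lower bound follows from \eqref{eq:fibre} and $u_j\le1$.

For $j=j_*$ we take the constant $\Psi(\xi^0,0,\dots,0)$. The remaining time $1-nh$ is less than $4r^2$. If $\chi$ is the continuation of $(\xi^0,\xi)$ by the scheme, then
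\[
|u_{j_*}(\xi)-\bar u_{j_*}|\le4r^2\,\E N(\xi,\chi)\le Cr^2N(\xi),
\]
which gives \eqref{eq:proj} in this case too.

\paragraph{Summation over the scales.}
Let $\chi^j$ consist of $k_j-1$ independent $\mathcal N(0,a_0h)$ variables, and put $v_j(x)=\E\bar u_j(J(x,\chi^j))$. Then $v_{j_*}$ is constant, and
\begin{equation}\label{eq:tele}
U(\xi^0,x)=(u_0-v_0)(x)+\sum_{j<j_*}(v_j-v_{j+1})(x)+v_{j_*}.
\end{equation}
For $j<j_*$ and $\chi$ as in \eqref{eq:freeze}, the composition law \eqref{eq:group} provides a bounded Borel function $V_j$ such that
\[
V_j(J(\xi))=\bar u_j(J(\xi))-\E\bar u_{j+1}(J(\xi,\chi)),\qquad\xi\in\R^{k_j}.
\]
Thus $(v_j-v_{j+1})(x)=\E V_j(J(x,\chi^j))$. By \eqref{eq:freeze} and \eqref{eq:proj}, $|V_j(J(\xi))|\le Cb_j(N(\xi)/r_j)^3$. Doob's inequality then gives
\begin{equation}\label{eq:Vj}
\|V_j(J(x,\chi^j))\|_{L^2}\le Cb_j(1+|x|/r_j)^3.
\end{equation}

Put $q=q_0+3$. If $k_j\ge k_0$, Proposition \ref{prop:proxy} gives a polynomial $p^j$ of degree at most $2$, whose coefficient of $x^2$ is bounded by $Cb_jr_j^{-2}$, such that
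\[
|(v_j-v_{j+1})(x)-p^j(x)|\le Cb_j(\eta/r_j)^3(1+|x|/\eta)^q.
\]
If $k_j<k_0$, then $r_j\le C\eta$, and by \eqref{eq:Vj} the same bound holds with $p^j=0$. By \eqref{eq:proj}, the term $u_0-v_0$ satisfies this bound for $j=0$.

We set $p=v_{j_*}+\sum_{j<j_*}p^j$ and observe that
\[
b_jr_j^{-2}\le(1+K\eps^\theta)\bigl(r_j+r_j^{-\delta}\omega(r_j)\bigr).
\]
From \eqref{eq:tele} and \eqref{eq:ThetaXi} we obtain
\begin{equation}\label{eq:almost}
\begin{aligned}
|p_2|&\le C(1+K\eps^\theta)\,\Xi(\xi^0),\\
|U(\xi^0,x)-p(x)|&\le C(1+K\eps^\theta)\,h\,\Theta(\xi^0)(1+|x|/\eta)^q.
\end{aligned}
\end{equation}

\paragraph{Absorption.}
We insert \eqref{eq:almost} in \eqref{eq:Gamma}. The affine part of $p$ disappears, since $\zeta^2-1$ is orthogonal to $1$ and $\zeta$. Using \eqref{eq:ThetaXi} once more, we find
\[
\Gamma(\xi^0)\le C_2(1+K\eps^\theta)\,\Xi(\xi^0).
\]
As $\xi^0$ was arbitrary, $K\le C_2(1+K\eps^\theta)$. We choose $\eps_0=(2C_2)^{-1/\theta}$. Since $K$ is finite, $\eps\le\eps_0$ implies $K\le2C_2$ and $K\eps^\theta\le1$. Then \eqref{eq:almost} is the assertion of the proposition. \qed

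\section{Existence Result}

Let $\xi$ be as in Theorem \ref{thm:inv}; the coin-tossing scheme shows that such sequences exist. Put $W^h=w^\xi$. Burkholder's inequality gives, for $k<l$,
\[
\E|W^h_{lh}-W^h_{kh}|^4\le C\,\E\Bigl(\sum_{k<j\le l}\xi_j^2\Bigr)^2\le CC'\bigl((l-k)h\bigr)^2.
\]
By Kolmogorov's criterion, the linear interpolations of the $W^h$ are tight in $\Omega$. Take a sequence $h\to0$ along which they converge in law. By Skorokhod's representation, we may assume that they converge almost surely to a continuous process $W$. Then $W^h\to W$ locally uniformly as well. By Lemma \ref{lem:tip}, almost surely,
\[
A^h_t:=\sum_{k<\lfloor t/h\rfloor}h\,a(\xi_{\le k})=\int_0^{h\lfloor t/h\rfloor}\kappa(\gamma^h_s(W^h))\,ds\ \longrightarrow\ A_t:=\int_0^t\kappa(\gamma_s(W))\,ds.
\]
The processes $W^h$ and $(W^h)^2-A^h$ are martingales. At each time they are uniformly integrable, by the fourth moment bound. Hence $W$ and $W^2-A$ are martingales in the filtration of $W$, and the law of $W$ solves $\mathrm{MP}(\Phi)$.

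This completes the proof of Theorem \ref{thm:main}. By uniqueness, every limit point equals $\PP_\Phi$, which proves Theorem \ref{thm:inv}. \qed

\section{Extensions}

\subsection{The Half-Plane}

\begin{theorem}
Let $\kappa\colon\overline\HH\to[\kappa_-,\kappa_+]\subset(0,\infty)$ be H\"older continuous on bounded sets. Then \eqref{eq:main}, with $D=\HH$ and $\Phi$ the identity, has a weak solution, unique in law.
\end{theorem}

\begin{proof}
Let $\Phi_1$ be a M\"obius map from $\HH$ onto the unit disc, and put $N_t=\sqrt t+\sup_{s\le t}|W_s|$. By Lemma \ref{lem:tip} for $\Phi_1$ and by (L3), the tip in $\overline\HH$ exists for almost every $t$ and has modulus at most $C_3N_t$. Choose H\"older functions $\kappa_n$ with values in $[\kappa_-,\kappa_+]$, equal to $\kappa$ on $\{|z|\le C_3n\}$ and constant near infinity. Then $\kappa_n\circ\Phi_1^{-1}$ satisfies (\textbf{A}). Let $\PP^n$ be the corresponding solution, and let $\sigma_n=\inf\{t:N_t\ge n\}$.

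Any law solving the problem for $\kappa$ up to $\sigma_n$ can be continued after $\sigma_n$ by the $\kappa_n$-solution started from $\Phi_1\circ f_{\sigma_n}$ \cite[Theorem 6.1.2]{SV}. This solution depends measurably on the starting map, by Theorem \ref{thm:inv}. The continued law solves the problem for $\kappa_n$, so it equals $\PP^n$. This proves uniqueness, and it shows that $\PP^{n+1}=\PP^n$ on $\cF_{\sigma_n}$.

By Doob's inequality, $\PP^n(\sigma_n\le t)\to0$ for every $t$. The consistent laws $\PP^n|_{\cF_{\sigma_n}}$ therefore extend to a probability on $\Omega$ \cite[Theorem 1.3.5]{SV}, and this probability is a solution.
\end{proof}

\subsection{Additional Drift}

Let $\beta_t(W)$ be a bounded progressively measurable functional. By (\textbf{E}), $\beta_t(W)/\kappa(\gamma_t(W))$ is also bounded. On each finite time interval, Girsanov's theorem then gives a bijection between the solutions of $\mathrm{MP}(\Phi)$ and the laws of the weak solutions of
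\[
dW_t=\beta_t(W)\,dt+\sqrt{\kappa(\gamma_t)}\,dB_t,\qquad W_0=0.
\]
Under (\textbf{A}), this equation therefore also has a weak solution, unique in law.

\appendix
\section{Appendix: Deterministic Loewner Estimates}

\paragraph{Proof of Lemma \ref{lem:area}.}
We first show that, for every $z\in\HH$,
\begin{equation}\label{eq:visit}
\nu\{t:\ Z_t(z)\text{ is defined and lies in }B_y\}\le Cy^2.
\end{equation}
We have $\partial_t\log\im Z_t=-2/|Z_t|^2<0$, and on $B_y$ the function $\log\im$ ranges over an interval of length $\log3$. In the continuous case, the rate of decrease is at least $8/(9y^2)$ while $Z_t\in B_y$, and \eqref{eq:visit} follows.

In the step case, suppose that $Z_{kh}\in B_y$. For $0\le s<h$ we have $Z_{kh+s}^2=Z_{kh}^2+4s$, so $|Z_{kh+s}|^2\le7y^2$. Each visit other than the last thus lowers $\log\im Z$ by at least $2h/(7y^2)$. Since $h\le y^2$, \eqref{eq:visit} follows again.

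If $f_t(B_y)\subset E$, the mean value inequality and a change of variables give
\[
\frac{\pi y^2}4\,|(\Phi\circ f_t)'(iy)|^2\le\int_{B_y}|(\Phi\circ f_t)'|^2=\int_E|\Phi'(z)|^2\,\mathbf 1_{\{Z_t(z)\in B_y\}}\,d^2z.
\]
We integrate against $\nu(dt)$ and use \eqref{eq:visit}. \qed

\paragraph{Proof of Lemma \ref{lem:tip}.}
Minkowski's inequality and Lemma \ref{lem:area} with $E=\HH$ give
\[
\Bigl\|\int_0^y|(\Phi\circ f_t)'(is)|\,ds\Bigr\|_{L^2(dt)}\le Cy|D|^{1/2}.
\]
So the limit exists for almost every $t$, and
\[
\|\gamma_t(w)-\Phi(f^w_t(iy))\|_{L^2(dt)}\le Cy|D|^{1/2}.
\]
Similarly, for $y\ge2\sqrt h$, integration over $s\in[2\sqrt h,y]$ gives
\[
\bigl\|\gamma^h_t(w^h)-\Phi\bigl(f^{w^h}_{h\lfloor t/h\rfloor}(iy)\bigr)\bigr\|_{L^2(dt)}\le Cy|D|^{1/2}.
\]
For fixed $y$, the two approximating functions become close in $L^2(0,T)$ as $h\to0$, by (L4) and bounded convergence. It remains to let $y\to0$. \qed

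\paragraph{Proof of Lemma \ref{lem:occ}.}
By (L2), $\im z_l\ge2\eta$, so we may assume $y\ge2\eta$. Let $l$ be one of the counted indices and put $F=F_{\xi_{\le l}}$. The arc $s\mapsto F(is)$, $2\eta\le s\le2y$, starts at $z_l$ and ends at height at least $2y$. Its part inside the disc $\{|z-z_l|\le y\}$ therefore has length at least $y$.

When $F(is)$ lies in this disc, the Schwarz--Pick lemma gives
\[
F(B_s)\subset E:=\{z\in\HH:\ |z|<CR,\ \im z<Cy\}.
\]
By the Cauchy--Schwarz inequality,
\[
y^2\le2y\int_{2\eta}^{2y}|F'(is)|^2\,\mathbf 1_{\{F(B_s)\subset E\}}\,ds.
\]
We multiply by $h$, sum over the counted indices, and apply Lemma \ref{lem:area} with $\Phi$ the identity. This shows that $h$ times their number is at most $C|E|\le CRy$. \qed

\begin{thebibliography}{MSY24}

\bibitem[BB03]{BB} M. Bauer and D. Bernard. SLE martingales and the Virasoro algebra. \emph{Phys. Lett. B} 557, 2003.

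\bibitem[CW01]{CW} A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8, 2001.

\bibitem[CHM21]{CHM} P.-\'E. Chaudru de Raynal, I. Honor\'e and S. Menozzi. Sharp Schauder estimates for some degenerate Kolmogorov equations. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 22, 2021.

\bibitem[CF18]{CF} Z.-Q. Chen and M. Fukushima. Stochastic Komatu--Loewner evolutions and BMD domain constant. \emph{Stochastic Process. Appl.} 128, 2018.

\bibitem[FS17]{FS} P. K. Friz and A. Shekhar. On the existence of SLE trace: finite energy drivers and non-constant $\kappa$. \emph{Probab. Theory Related Fields} 169, 2017.

\bibitem[Han26]{Han} Y. Han. Stochastic heat equation with nondegenerate H\"older diffusion coefficient: uniqueness below the three-fourth threshold. arXiv:2608.01279, 2026.

\bibitem[Ken09]{Ken} T. Kennedy. Numerical computations for the Schramm--Loewner evolution. \emph{J. Stat. Phys.} 137, 2009.

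\bibitem[KS20]{KS} A. Kulik and M. Scheutzow. Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach. \emph{Ann. Probab.} 48, 2020.

\bibitem[Law05]{Law} G. F. Lawler. \emph{Conformally Invariant Processes in the Plane}. American Mathematical Society, 2005.

\bibitem[LSW04]{LSW} G. F. Lawler, O. Schramm and W. Werner. Conformal invariance of planar loop-erased random walks and uniform spanning trees. \emph{Ann. Probab.} 32, 2004.

\bibitem[MSY24]{MSY} V. Margarint, A. Shekhar and Y. Yuan. On Loewner chains driven by semimartingales and complex Bessel-type SDEs. \emph{Ann. Appl. Probab.} 34, 2024.

\bibitem[Mar20]{Mar} L. Marino. Schauder estimates for degenerate stable Kolmogorov equations. \emph{Bull. Sci. Math.} 162, 2020.

\bibitem[Nua06]{Nua} D. Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.

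\bibitem[RS05]{RS} S. Rohde and O. Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161, 2005.

\bibitem[Sch00]{Sch} O. Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. \emph{Israel J. Math.} 118, 2000.

\bibitem[SV79]{SV} D. W. Stroock and S. R. S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\bibitem[Wan06]{Wang} X.-J. Wang. Schauder estimates for elliptic and parabolic equations. \emph{Chinese Ann. Math. Ser. B} 27, 2006.

\bibitem[Yua21]{Yuan} Y. Yuan. Refined regularity of SLE. arXiv:2109.12992, 2021.

\end{thebibliography}

\end{document}
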